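% Claude. Autonomous unpublished manuscript
\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ipg}[thm]{}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\HH}{\operatorname{H}}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\De%\end{document}
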